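\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\DeclareMathOperator{\gap}{gap}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title[Spectral gap of the ABC model]
{A short proof of the spectral gap bounds for the ABC model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertini, Cancrini and Posta showed that the relaxation time of the equal
density ABC dynamics on a ring of $N$ sites is at most of order $N^2$ at
high temperature, and at least of order $N^3$ at every temperature below
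the critical one. We give a short, self-contained proof of both bounds,
with explicit constants. The conservation laws are removed by assigning a
real position to each particle. Neither large deviations nor the
minimizers of the free energy are needed.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In the \emph{ABC model} of Evans et al.\ \cite{EKKM1,EKKM2}, each site of
a ring of length $N$ carries a particle of species $A$, $B$, or $C$.
Neighbors trade places, at rate $q\le 1$ for $AB\to BA$, $BC\to CB$,
$CA\to AC$ and at rate $1/q$ for the opposite moves. If the three species
are equally numerous, the process is reversible. Clincy et al.\ \cite{CDE}
considered the \emph{weakly asymmetric} scaling $q=e^{-\beta/(2N)}$, for
which the reversible measure is a mean field Gibbs measure at inverse
temperature $\beta$. They found that the species start to segregate at
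$\bc=2\pi\sqrt3$. The minimizers of the free energy were later classified
by Ayyer et al.\ \cite{Ay}.

Bertini, Cancrini and Posta \cite{BCP} proved that this transition is
visible in the \emph{relaxation time}, which is at most of order $N^2$ for
small $\beta$ and at least of order $N^3$ for $\beta>\bc$. The longer time
scale is attributed to the slow diffusion of the segregated profile around
the ring, see also \cite{BD}. Their proof, the only one we are aware of,
has two separate parts. For small $\beta$, they compare the process with a
perturbed random transposition walk, which they analyze by the Bochner
method of \cite{BCDP} and a decomposition of the complete graph into
triangles. For $\beta>\bc$, they establish a large deviation principle for
the canonical measure, by means of a local central limit theorem. Together
with the classification in \cite{Ay}, this identifies the limiting law of
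the density profile and thereby the variance of a test function.

We reprove their theorem by a more elementary route. Give each particle a
position in $[0,1]$, and read the configuration from the order of the
positions. The uniform measure on configurations with fixed particle
numbers then becomes a \emph{product} measure, and the Gibbs measure
becomes a gas with a pair interaction of size $\beta/N$. For small
$\beta$, the positions satisfy a Poincar\'e inequality, which is checked
on two particles at a time. Resampling one position amounts to sliding one
particle along the lattice, and this gives the bound $N^2$. For
$\beta>\bc$, Jensen's inequality with a product trial measure shows that
the mean energy lies below its infinite temperature value by an amount
independent of $N$. The energy is a quadratic form in the Fourier modes of
the configuration, so some low mode has variance of order one. Every low
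mode has Dirichlet form $O(N^{-3})$, and this gives the bound $N^3$.

The individual tools are known. Starr \cite{St} used continuous positions
to treat the Mallows measure as a mean field gas. Bounding the gap of a
sum of projections through its square goes back to Knabe \cite{Kn}, see
also \cite{BCDP,Ca}. The two-site form of this argument, which we use in
Lemma~\ref{t:hb}, appears for Glauber dynamics in \cite{CL,LL,Wa}. Its
input here is the Efron--Stein inequality \cite{ES}, perturbed as in
Holley and Stroock \cite{HS}. Lemma~\ref{t:cmp} is a path comparison of
the kind used in \cite{BCP,DSC,Q}. The energy is interpreted as an area in
\cite{FF}, and the Fourier formula for an area is due to Hurwitz
\cite{Hu}. Our trial measure is modeled on the unstable mode found in
\cite{CDE}, and linear test functions are already used in \cite{BCP}. What
we add is the use of continuous positions for both bounds, and the
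observation that the $N^3$ bound follows from an estimate on the mean
energy alone. All the steps are proved below.

\section{Notation and results}

\subsection*{The ABC process}
Throughout, $N$ is a positive multiple of $3$ and
$\mb Z_N=\{0,\dots,N-1\}$, with addition modulo $N$. We identify the
species with the cube roots of unity,
\[
  A=1,\qquad B=\omega,\qquad C=\omega^2,\qquad \omega:=e^{2\pi\ii/3}.
\]
The ordered pairs $(A,C)$, $(B,A)$, $(C,B)$ are then exactly the pairs
$(z,z')$ with $z=\omega z'$. Let $\Omega_N$ be the set of configurations
$\zeta\colon\mb Z_N\to\{A,B,C\}$ that take each value $N/3$ times. Write
$\zeta^{x,x+1}$ for $\zeta$ with the entries at $x$ and $x+1$ exchanged,
and $\nabla_xf(\zeta):=f(\zeta^{x,x+1})-f(\zeta)$. For $\beta\ge0$, the
generator of the process is
\begin{equation}
  \label{gen}
  L_N^\beta f:=\sum_{x\in\mb Z_N}c_x\nabla_xf,
  \qquad
  c_x(\zeta):=
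  \begin{cases}
    e^{\beta/(2N)}&\text{if }\zeta(x)=\omega\,\zeta(x+1),\\
    e^{-\beta/(2N)}&\text{otherwise.}
  \end{cases}
\end{equation}
These are the rates described in the introduction of \cite{BCP}. The
formula displayed in \cite[\S2]{BCP} has the opposite orientation.
Swapping the names $B$ and $C$ turns one generator into the other, so the
spectrum is the same.

\subsection*{The reversible measure}
The Hamiltonian and the Gibbs measure on $\Omega_N$ are
\begin{equation}
  \label{ham}
  H(\zeta):=\frac1{N^2}\sum_{0\le x<y\le N-1}
  \ind\{\zeta(x)=\omega\,\zeta(y)\},
  \qquad
  \nu(\zeta)\propto e^{-\beta NH(\zeta)}.
\end{equation}
For $x\le N-2$, exchanging two different species at $x$ and $x+1$ lowers
$NH$ by $1/N$ if $\zeta(x)=\omega\,\zeta(x+1)$, and raises it by $1/N$
otherwise. The same holds for $x=N-1$, because $H$ is translation
invariant, as is clear from \eqref{fou} below. Hence the process is
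reversible with respect to $\nu$, and its Dirichlet form is
\[
  D(f):=\frac12\sum_{x\in\mb Z_N}\nu\big(c_x|\nabla_xf|^2\big).
\]
Since $N\ge3$, we have $e^{-\beta/6}\le c_x\le e^{\beta/6}$. For a
probability $m$ we write $m(f)$ for the mean of $f$ and
$m(f,f):=m(|f-m(f)|^2)$ for its variance.

\subsection*{Bounds on the spectral gap}
The \emph{spectral gap} $\gap(L_N^\beta)$, which is the inverse of the
relaxation time, is the largest constant for which
\begin{equation}
  \label{poi}
  \gap(L_N^\beta)\;\nu(f,f)\le D(f)
\end{equation}
for all real functions $f$ on $\Omega_N$. By adding real and imaginary
parts, \eqref{poi} extends to complex $f$.

\begin{theorem}
  \label{t:main}
  Let $\bc:=2\pi\sqrt3$. The following bounds hold for every $N$.
  \begin{itemize}
  \item[(i)] If $0\le\beta<3/2$, then
    \[
      \gap(L_N^\beta)\ge
      2\,e^{-\beta/2}\Big(1-\frac{2\beta}3\Big)\,\frac1{N^2}.
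    \]
  \item[(ii)] If $\beta>\bc$, then
    \[
      \gap(L_N^\beta)\le
      6\pi^2e^{\beta/6}\Big(\frac{4\beta}{\beta-\bc}\Big)^{6}\,\frac1{N^3}.
    \]
  \end{itemize}
\end{theorem}

In particular $\gap(L_N^\beta)\ge1/(3N^2)$ for all $\beta\in[0,1]$, so this
is Theorem~2.1 of \cite{BCP} with explicit constants, which we have not
tried to optimize. The proof of (i) never uses the bond $\{N-1,0\}$. Both
bounds therefore also hold for the equal density process on an interval
with closed ends. We do not address two questions raised in \cite{BCP}:
whether the order $N^{-2}$ persists up to $\bc$, and whether $N^{-3}$ is
the true order just above $\bc$.

\section{Two representations of the Gibbs measure}

\subsection*{Continuous positions}
Label the particles by $a\in\{1,\dots,N\}$, and let particle $a$ have
species $z_a:=\omega^a$. For $u\in[0,1]^N$ with distinct coordinates, let
$\sigma=(\sigma(0),\dots,\sigma(N-1))$ be the \emph{list} of the labels in
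order of increasing position,
\[
  u_{\sigma(0)}<u_{\sigma(1)}<\dots<u_{\sigma(N-1)},
\]
and put $\zeta(x):=z_{\sigma(x)}$. In this way a function on $\Omega_N$ is
also a function of $\sigma$ and of $u$, and we keep the same name for it.
For instance,
\begin{equation}
  \label{pair}
  NH=\frac1N\sum_{a,b\,:\,z_a=\omega z_b}\ind\{u_a<u_b\}.
\end{equation}
Under the Lebesgue measure $du$ the list is uniformly distributed. So is
$\zeta$, since each configuration comes from the same number of lists.
Therefore, under the probability
\[
  d\mu\propto e^{-\beta NH}\,du\qquad\text{on }[0,1]^N,
\]
a list $\sigma$ has probability $\mu(\sigma)\propto e^{-\beta NH(\sigma)}$,
and $\zeta$ has law $\nu$.

\subsection*{Fourier modes}
For a bounded function $\phi\colon[0,1)\to\mb C$ with mean zero, let
$\hat\phi_k:=\int_0^1\phi(r)e^{-2\pi\ii kr}\,dr$. Then
\begin{equation}
  \label{area}
  \mc A(\phi):=2\pi\Im\iint_{0\le r<r'<1}\overline{\phi(r)}\,\phi(r')\,dr\,dr'
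  =\sum_{k\ne0}\frac{|\hat\phi_k|^2}{k}.
\end{equation}
Indeed, the double integral equals $\int_0^1\overline\Phi\,\phi\,dr$, where
$\Phi(r):=\int_0^r\phi$. Since $\Phi(0)=\Phi(1)=0$, we have
$\hat\Phi_k=\hat\phi_k/(2\pi\ii k)$ for $k\neq0$, and \eqref{area} is
Parseval's identity.

We regard $\zeta\in\Omega_N$ as the step function equal to $\zeta(x)$ on
$[x/N,(x+1)/N)$. It has mean zero and modulus one, so
$\sum_k|\hat\zeta_k|^2=1$. Set
\begin{equation}
  \label{S}
  S:=\mc A(\zeta)
  =\frac{2\pi}{N^2}\sum_{x<y}\Im\big(\overline{\zeta(x)}\,\zeta(y)\big)
  =\frac{2\pi}{N^2}\sum_{a,b}\Im(\bar z_az_b)\,\ind\{u_a<u_b\}.
\end{equation}
Any two cube roots of unity satisfy
$\ind\{z=\omega z'\}=\frac12\ind\{z\ne z'\}-\frac1{\sqrt3}\Im(\bar zz')$,
and exactly $N^2/3$ pairs $x<y$ carry different species. Inserting this in
\eqref{ham} gives
\begin{equation}
  \label{fou}
  H=\frac16-\frac S{\bc},
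  \qquad
  S=\sum_{k\ne0}\frac{|\hat\zeta_k|^2}{k}.
\end{equation}

\section{Lower bound on the gap at high temperature}

In this section functions are real, and $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $L^2(\mu)$. For each label $a$, consider the
orthogonal projection
\[
  Q_aF:=F-\mu(F\,|\,u_\ell,\ \ell\ne a).
\]
Thus $\|Q_aF\|^2$ is the mean conditional variance of $F$ when only
particle $a$ is free to move.

\begin{lemma}
  \label{t:hb}
  If $0\le\beta<3/2$, then for every $F\in L^2(\mu)$
  \[
    \Big(1-\frac{2\beta}3\Big)\,\mu(F,F)\le\sum_a\|Q_aF\|^2.
  \]
\end{lemma}

\begin{proof}
\emph{Step 1: two particles.}
Fix $a\ne b$. Put $\gamma:=1$ if $z_a=z_b$, and $\gamma:=e^{-\beta/N}$
otherwise. With $G:=F-\mu(F\,|\,u_\ell,\ \ell\ne a,b)$, we claim that
\begin{equation}
  \label{two}
  \gamma\,\|G\|^2\le V:=\|Q_aF\|^2+\|Q_bF\|^2.
\end{equation}
Freeze the other positions, and let $\tilde\mu$ be the conditional law of
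$(u_a,u_b)$. At most one term of \eqref{pair} involves both $u_a$ and
$u_b$, and none does if $z_a=z_b$. Hence there are a product probability
$m=m_a\otimes m_b$ and a constant $c>0$ such that
$\gamma c\le d\tilde\mu/dm\le c$. Write $m_aF$ for the average of $F$ over
$u_a$. The decomposition $F-m(F)=(F-m_aF)+m_a(F-m_bF)$ is orthogonal in
$L^2(m)$, so
\[
  m(F,F)\le m\big((F-m_aF)^2+(F-m_bF)^2\big)
  \le m\big((Q_aF)^2+(Q_bF)^2\big).
\]
The second inequality holds because $m_aF$ is the best approximation of
$F$ in $L^2(m)$ among functions not depending on $u_a$, and $F-Q_aF$ is
such a function; likewise for $b$. Therefore
\[
  \tilde\mu(F,F)\le\tilde\mu\big((F-m(F))^2\big)\le c\,m(F,F)
  \le\gamma^{-1}\,\tilde\mu\big((Q_aF)^2+(Q_bF)^2\big).
\]
Averaging over the frozen positions gives \eqref{two}.

\smallskip\noindent
\emph{Step 2: summing over pairs.}
Since $Q_aG=Q_aF$ and $Q_bG=Q_bF$, the Schwarz inequality and \eqref{two}
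yield
\[
  V=\langle G,Q_aF+Q_bF\rangle\le\sqrt{V/\gamma}\;\|Q_aF+Q_bF\|.
\]
So $\|Q_aF+Q_bF\|^2\ge\gamma V$, that is,
\[
  2\langle Q_aF,Q_bF\rangle\ge-(1-\gamma)V
  \ge-\frac\beta N\,\ind\{z_a\ne z_b\}\big(\|Q_aF\|^2+\|Q_bF\|^2\big).
\]
Let $Q:=\sum_aQ_a$ and $\kappa:=1-2\beta/3$. For each $a$ there are $2N/3$
labels $b$ with $z_b\ne z_a$. Expanding the square, we get
\[
  \|QF\|^2\ge\kappa\sum_a\|Q_aF\|^2=\kappa\,\langle F,QF\rangle .
\]
Thus the bounded nonnegative selfadjoint operator $Q$ satisfies
$Q^2\ge\kappa Q$, and so it has no spectrum in $(0,\kappa)$. A function in
its kernel depends on none of the coordinates, hence is constant. It
follows that $\langle F,QF\rangle\ge\kappa\,\mu(F,F)$.
\end{proof}

\begin{lemma}
  \label{t:cmp}
  For every $\beta\ge0$ and every $f\colon\Omega_N\to\mb R$,
  \[
    \sum_a\|Q_af\|^2\le\frac12\,e^{\beta/2}N^2D(f).
  \]
\end{lemma}

\begin{proof}
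Let $\sigma^{a\to x}$ be the list obtained from $\sigma$ by removing the
label $a$ and reinserting it so that it occupies site $x$. When $u_a$
varies and the other positions stay fixed, the list runs through
$\sigma^{a\to0},\dots,\sigma^{a\to N-1}$. Consecutive lists in this
sequence differ by a nearest neighbor exchange, so the oscillation of $f$
along it is at most $\sum_{x=0}^{N-2}|\nabla_xf(\sigma^{a\to x})|$. A
variance is at most a quarter of the squared oscillation. By the Schwarz
inequality,
\begin{equation}
  \label{slide}
  \|Q_af\|^2\le\frac N4\sum_{x=0}^{N-2}\sum_\sigma
  \mu(\sigma)\,\big[\nabla_xf(\sigma^{a\to x})\big]^2.
\end{equation}
In going from $\sigma$ to $\sigma^{a\to x}$, particle $a$ moves in a
single direction. By \eqref{pair}, each particle it passes changes $NH$ by
$1/N$, $-1/N$, or $0$, the three values corresponding to the three
species. The total change is thus at most $1/3$ in absolute value, and
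$\mu(\sigma)\le e^{\beta/3}\mu(\sigma^{a\to x})$. Moreover, for fixed $x$,
each list $\tau$ equals $\sigma^{a\to x}$ for exactly $N$ pairs
$(a,\sigma)$: necessarily $a=\tau(x)$, and there are $N$ choices for its
site in $\sigma$. Summing \eqref{slide} over $a$, we obtain
\[
  \sum_a\|Q_af\|^2\le\frac{N^2}4\,e^{\beta/3}
  \sum_{x=0}^{N-2}\nu\big((\nabla_xf)^2\big).
\]
The lemma follows from $c_x\ge e^{-\beta/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, item (i)]
For $f\colon\Omega_N\to\mb R$ we have $\nu(f,f)=\mu(f,f)$. The two lemmas
then give $(1-2\beta/3)\,\nu(f,f)\le\frac12e^{\beta/2}N^2D(f)$.
\end{proof}

\section{Upper bound on the gap at low temperature}

Let $\beta>\bc$ and set $\theta:=1-\bc/\beta\in(0,1)$. We need only one
fact about the segregated phase.

\begin{lemma}
  \label{t:en}
  For every $N$ we have $\nu(S)\ge\theta^2/8$.
\end{lemma}

\begin{proof}
By \eqref{fou}, $\mu$ has density $g=Z^{-1}e^{\beta NS/\bc}$ for some
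constant $Z$. Let $p$ be any bounded positive probability density on
$[0,1]^N$. Jensen's inequality gives $\int g\log g\,du\ge0$ and
$\int p\log(p/g)\,du\ge0$. When we add these two inequalities $\log Z$
cancels, and we find
\begin{equation}
  \label{var}
  \nu(S)\ge\int S\,p\,du-\frac{1-\theta}N\int p\log p\,du .
\end{equation}
For $0<\epsilon<1/2$ we choose
\[
  p(u):=\prod_ap_a(u_a),\qquad
  p_a(r):=1+2\epsilon\Re\big(\bar z_ae^{2\pi\ii r}\big).
\]
Since $\sum_az_a=\sum_az_a^2=0$, we have
$\phi(r):=\frac1N\sum_az_ap_a(r)=\epsilon e^{2\pi\ii r}$. Under $p$ the
positions are independent, and the terms $a=b$ in \eqref{S} have
coefficient zero. Hence, by \eqref{area},
\[
  \int S\,p\,du=\frac{2\pi}{N^2}\sum_{a,b}\Im(\bar z_az_b)
  \iint_{r<r'}p_a(r)\,p_b(r')\,dr\,dr'=\mc A(\phi)=\epsilon^2 .
\]
For the entropy, multiply the Taylor bound
$\log(1+t)\le t-t^2/2+t^3/3$, valid for $t>-1$, by $1+t$:
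\[
  (1+t)\log(1+t)\le t+\frac{t^2}2-\frac{t^3}6+\frac{t^4}3 .
\]
The first four powers of $t=p_a(r)-1$ have integrals $0$, $2\epsilon^2$,
$0$, $6\epsilon^4$. So
\[
  \frac1N\int p\log p\,du=\frac1N\sum_a\int_0^1p_a\log p_a\,dr
  \le\epsilon^2+2\epsilon^4 .
\]
Now \eqref{var} gives $\nu(S)\ge\theta\epsilon^2-2\epsilon^4$, and we take
$\epsilon^2=\theta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, item (ii)]
Put $K:=16/\theta^2$, so that $\nu(S)\ge2/K$ by Lemma~\ref{t:en}. In the
series \eqref{fou}, the terms with $k<0$ are nonpositive. Those with $k>K$
add up to at most $1/K$, because $\sum_k|\hat\zeta_k|^2=1$. Therefore
\begin{equation}
  \label{low}
  \frac1K\le\sum_{1\le k\le K}\frac{\nu\big(|\hat\zeta_k|^2\big)}k .
\end{equation}

We use the modes $\hat\zeta_k$, $k\ge1$, as test functions. The map
$\zeta\mapsto\omega\zeta$ preserves $\nu$ and multiplies $\hat\zeta_k$ by
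$\omega$, so $\nu(\hat\zeta_k)=0$. Moreover, for every $x\in\mb Z_N$,
\[
  \nabla_x\hat\zeta_k=\big[\zeta(x+1)-\zeta(x)\big]
  \big(1-e^{-2\pi\ii k/N}\big)\int_{x/N}^{(x+1)/N}e^{-2\pi\ii kr}\,dr,
\]
whence $|\nabla_x\hat\zeta_k|\le2\pi\sqrt3\,k/N^2$. From \eqref{poi} and
$c_x\le e^{\beta/6}$ we get
\[
  \gap(L_N^\beta)\;\nu\big(|\hat\zeta_k|^2\big)\le D(\hat\zeta_k)
  \le6\pi^2e^{\beta/6}\,\frac{k^2}{N^3}.
\]
Multiplying \eqref{low} by $K\gap(L_N^\beta)$ and using
$\sum_{1\le k\le K}k\le K^2$, we conclude that
$\gap(L_N^\beta)\le6\pi^2e^{\beta/6}K^3/N^3$. This is the stated bound,
since $K=[4\beta/(\beta-\bc)]^2$.
\end{proof}

\end{document}
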